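\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\coker}{\operatorname{coker}}

\title[Normal generation and syzygies for quiver moduli]{Normal generation and syzygies for moduli spaces of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

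\begin{document}

\begin{abstract}
Let $M$ be a moduli space of stable representations of an acyclic quiver, with no strictly semistable representations and of dimension $n\geq 3$. We prove that, for every ample line bundle $L$, the line bundles $kL$ for $k\geq 2n-1$ and $K_M+kL$ for $k\geq 3n$ are very ample with Koszul section rings. This is the linear growth in $n$ predicted by the conjectures of Fujita and Mukai. The main ingredient is a construction of a projective space of stable representations from each component of the unstable locus. We also bound the degrees of generators of semi-invariants for coprime weights, independently of the arrows and of the weight. For all Kronecker moduli spaces, we deduce very ampleness and normal generation in the exact conjectured range.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conjectures of Fujita and Mukai}
For a smooth complex projective variety $M$ of dimension $n$ and an ample line bundle $L$, Fujita's conjecture \cite{Fuj} predicts that
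\begin{equation}\label{adjoint}
K_M+kL,\qquad k\geq n+2,
\end{equation}
is very ample. Mukai's conjecture, extended to all dimensions in \cite{EL}, predicts that \eqref{adjoint} is even \emph{normally generated}, which means that its section ring is generated in degree one. It further predicts Green's property $N_p$ for $k\geq n+2+p$.

Ein--Lazarsfeld \cite{EL} proved these statements when $L$ is very ample. If $L$ is only ample, the standard method starts from an effective freeness theorem, such as that of Angehrn--Siu \cite{AS}, and then applies Castelnuovo--Mumford regularity. The second step costs a factor of order $n$, so the resulting bounds are at best quadratic. Linear bounds are known for toric varieties, where $nL$ has a Koszul section ring \cite{BGT} and $(n-1+p)L$ has property $N_p$ \cite{HSS}.

The purpose of this paper is to prove linear bounds for a basic class of quotients by non-abelian groups, the moduli spaces of quiver representations.

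\subsection{Linear bounds for quiver moduli}
Let $Q$ be an acyclic quiver, let $d$ be a dimension vector, and let $\theta$ be a weight with $\theta(d)=0$. We assume the following:
\begin{equation}\label{assumption}
\begin{gathered}
\text{there exist $\theta$-semistable representations of dimension $d$,}\\
\text{and all of them are $\theta$-stable.}
\end{gathered}
\end{equation}
Then their moduli space $M$ is a smooth projective variety \cite{King}. Examples are flag varieties of type A, Kronecker moduli spaces, and spaces of point configurations with generic weights. Our main theorem is the following numerical criterion:

\begin{thm}\label{thm:main}
Suppose that $n=\dim M\geq 3$, and let $A$ be an ample line bundle on $M$.

\emph{(a)} If $(A+K_M)\cdot C\geq n-2$ for every rational curve $C\subset M$, then the ring $\bigoplus_{r\geq 0}H^0(M,A^{\otimes r})$ is Koszul. In particular, $A$ is very ample and normally generated, and the ideal of $M$ is generated by quadrics.

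\emph{(b)} Let $p\geq 0$. If $(A+(p+1)K_M)\cdot C\geq (p+1)(n-1)$ for every rational curve $C\subset M$, then $A$ has property $N_p$.
\end{thm}

\begin{cor}\label{cor:linear}
Suppose that $n\geq 3$, and let $L$ be any ample line bundle on $M$. The following line bundles are very ample with Koszul section rings:
\begin{enumerate}
\item $kL$ for $k\geq 2n-1$;
\item $K_M+kL$ for $k\geq 3n$;
\item $K_M+kL$ for $k\geq n+2$, provided that $K_M+2L$ is nef.
\end{enumerate}
Moreover, $kL$ has property $N_p$ for $k\geq 2n(p+1)$.
\end{cor}

The closest earlier result is due to Belmans--Damiolini--Franzen--Hoskins--Makarova--Tajakka \cite{BDF}. They proved that powers of the line bundle associated with $\theta$ are globally generated, with a bound which is quadratic in $d$ and depends on the Tits form of $Q$. The bounds above concern the whole section ring and involve only $n$. Note that $d$ can be arbitrarily large for a fixed $n$.

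We use the description of the diagonal as a degeneracy locus \cite{KW}, the approach to Koszul rings through partial diagonals \cite{IM,Bez}, and the quantization theorem of Teleman \cite{Tel,HL}. The last of these was applied to quiver moduli in \cite{BBF,BP}. The new ingredient is Proposition~\ref{prop:lines}, which attaches a projective space of stable representations to each component of the unstable locus. It may be regarded as a non-abelian version of Batyrev's primitive relations \cite{Bat}. It converts the weight inequalities in the quantization theorem into inequalities on degrees of rational curves.

We do not reach the constant $n+2$ of \eqref{adjoint} for every pair $(M,L)$. We reach it in Corollary~\ref{cor:linear}(3) and in Corollary~\ref{cor:kronecker} below, and in general we lose a factor of at most three. Our bound for $N_p$ is also weaker than the conjectured one.

\subsection{Degree bounds for semi-invariants}
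Now let $Q$ be any quiver, with set of vertices $I$. Denote by $\SI(\theta)$ the space of semi-invariants of weight $\theta$ of representations of dimension $d$. The vector $d$ is called \emph{$\theta$-coprime} if $\theta(d)=0$ and $\theta(e)\neq 0$ for all $0<e<d$. We set
\[
N(d):=\max\Big\{1,\ \sum_{i\in I}\lfloor d_i^2/4\rfloor\Big\}.
\]

\begin{thm}\label{thm:semi}
Suppose that $d$ is $\theta$-coprime. Then the multiplication map
\[
\SI(k\theta)\otimes \SI(l\theta)\to \SI((k+l)\theta)
\]
is surjective for $k,l\geq N(d)$. In particular, the ring $\bigoplus_{k\geq 0}\SI(k\theta)$ is generated over $\SI(0)$ in degrees less than $2N(d)$.
\end{thm}

For acyclic quivers, Derksen--Makam \cite{DM} proved generation in degrees at most $\big(\frac12\sum_i|\theta_i|d_i\big)^5$. Their theorem, like that of \cite{BDF}, allows strictly semistable representations, which we do not treat. In the coprime case, Theorem~\ref{thm:semi} replaces their bound by one which is quadratic in $d$ and independent of $\theta$. It implies:

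\begin{cor}\label{cor:kronecker}
Let $M$ be the moduli space of stable representations of dimension $(a,b)$ of the Kronecker quiver with $m\geq 3$ arrows, where $\gcd(a,b)=1$. Then, for every ample $L$, the line bundles \eqref{adjoint} are very ample and normally generated.
\end{cor}

\section{Preliminaries}

\subsection{Notations}
We work over $\C$. We often write tensor products of line bundles additively. An arrow $h$ of $Q$ has source $s(h)$ and target $t(h)$. For dimension vectors, $e<d$ means that $e_i\leq d_i$ for all $i$ and $e\neq d$. A \emph{weight} is a homomorphism $\eta=(\eta_i)\colon \mathbb{Z}^I\to\mathbb{Z}$, and $\eta(E)$ is its value on the dimension vector of a representation $E$. The Euler form is
\[
\chi(e,f):=\sum_{i}e_if_i-\sum_{h}e_{s(h)}f_{t(h)}.
\]
It equals $\dim\Hom(E,F)-\dim\Ext^1(E,F)$ if $E$ and $F$ have dimensions $e$ and $f$.

Fix vector spaces $V_i$ of dimensions $d_i$, and set
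\[
R(d):=\bigoplus_h\Hom(V_{s(h)},V_{t(h)}),\qquad G:=\prod_i GL(V_i).
\]
We use the same symbol for a representation of $G$ and for the equivariant vector bundle it defines on $R(d)$. For a weight $\eta$, let
\[
\LL_\eta:=\bigotimes_i(\det V_i)^{-\eta_i},\qquad \SI(\eta):=H^0(R(d),\LL_\eta)^G.
\]

\subsection{Moduli of quiver representations}
The reference for this subsection is \cite{King}. Let $\eta$ be a weight, possibly real, with $\eta(d)=0$. A representation $E\in R(d)$ is \emph{$\eta$-semistable} (resp.\ \emph{$\eta$-stable}) if $\eta(F)\leq 0$ (resp.\ $\eta(F)<0$) for all subrepresentations $0\neq F\subsetneq E$.

Until the end of Section~\ref{sec:koszul}, we assume that $Q$ is acyclic, that \eqref{assumption} holds, and that $n\geq 1$. Let $U\subset R(d)$ be the $\theta$-stable locus. The group $G/\C^*$ acts freely on $U$ with quotient $M$, and
\begin{equation}\label{dimension}
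n-1=-\chi(d,d).
\end{equation}
A representation $T$ of $G/\C^*$ descends to a vector bundle on $M$, and $H^i(M,T)=H^i(U,T)^G$. Since $U$ is open in a vector space, every line bundle on $M$ is isomorphic to $\LL_\eta$ for some weight $\eta$ with $\eta(d)=0$. The line bundle $\LL_\theta$ is ample. The tangent space of $M$ at $E$ is $\Ext^1(E,E)$, which gives
\begin{equation}\label{canonical}
K_M\cong\LL_\kappa,\qquad \kappa(e):=\chi(e,d)-\chi(d,e).
\end{equation}

\subsection{Equivariant local cohomology}\label{sub:local}
We recall two standard facts. Let a reductive group $\Gamma$ act on a smooth variety $Y$. Let $S\subset Y$ be a smooth closed invariant subvariety of codimension $c$, with normal bundle $N$. Let $\mathcal{K}$ be a bounded complex of equivariant locally free sheaves on $Y$, possibly of infinite rank. The order of poles gives an exhaustive increasing filtration of $R\Gamma_S(Y,\mathcal{K})$ with graded pieces
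\begin{equation}\label{poles}
R\Gamma\big(S,\ \mathcal{K}|_S\otimes\det N\otimes\Sym^sN\big)[-c],\qquad s\geq 0.
\end{equation}

Next, suppose that $S=\Gamma\times^PS'$ for a closed subgroup $P$. Then $R\Gamma(S,-)^\Gamma$ is the group cohomology of $P$ with coefficients in $R\Gamma(S',-)$. Let $P_0$ be a Levi subgroup of $P$, and let $\mathfrak{u}$ be the Lie algebra of its unipotent radical. For a rational representation $T$ of $P$, the Chevalley--Eilenberg complex shows that
\begin{equation}\label{CE}
H^u(P,T)\text{ is a subquotient of }(\wedge^u\mathfrak{u}^\vee\otimes T)^{P_0}.
\end{equation}

\subsection{The resolution of the diagonal}\label{sub:diagonal}
Let $W_i$ be a second copy of $V_i$. Consider the representations of $G\times G$
\[
D_0:=\bigoplus_i\Hom(V_i,W_i),\qquad D_1:=\bigoplus_h\Hom(V_{s(h)},W_{t(h)}).
\]
On $R(d)\times R(d)$, there is a map of vector bundles $\Phi\colon D_0\to D_1$ given by
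\begin{equation}\label{Phi}
\Phi_{x,y}(\phi)=\big(\phi_{t(h)}x_h-y_h\phi_{s(h)}\big)_h.
\end{equation}
Its kernel and cokernel at $(x,y)$ are $\Hom(x,y)$ and $\Ext^1(x,y)$. The next lemma is a form of the construction in \cite{KW}. Symmetric powers of the complex $\Phi$ also appear in \cite{Kru}.

\begin{lemma}\label{lem:diagonal}
The ideal sheaf $I_\Delta$ of the diagonal of $M\times M$ has a resolution
\[
0\to \mathcal{P}_{n-1}\to\cdots\to\mathcal{P}_0\to I_\Delta\to 0,
\]
where $\mathcal{P}_j=\wedge^{n-1-j}D_1\otimes\Sym^jD_0\otimes\det D_0\otimes(\det D_1)^{-1}$.
\end{lemma}

\begin{proof}
On $U\times U$, the map $\Phi_{x,y}$ is injective unless $x\cong y$, in which case its kernel is a line and its cokernel has dimension $n$. Thus, near $(x,x)$, the ideal of maximal minors of $\Phi$ is generated by the components of a function with values in $\Ext^1(x,x)$. Up to a sign, the derivative of this function in the second variable is the natural surjection $R(d)\to\Ext^1(x,x)$. Hence the degeneracy scheme of $\Phi$ is smooth of codimension $n$, and it is the preimage of $\Delta$.

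By \eqref{dimension}, we have $\dim D_1=\dim D_0+n-1$, so this codimension is the expected one. The claimed resolution is the Eagon--Northcott complex, see \cite[Appendix B.2]{Laz}. By \eqref{dimension} again, the scalars in each factor of $G\times G$ act trivially on $\mathcal{P}_j$, so the complex descends to $M\times M$.
\end{proof}

\begin{defn}
Decompose each $\mathcal{P}_j$ into irreducible representations $T\boxtimes T'$ of $G\times G$. We call the vector bundles $T$ on $M$ which occur \emph{left bundles}, and the bundles $T'$ \emph{right bundles}.
\end{defn}

\section{The unstable locus}
In this section, we stratify the unstable locus using filtrations with two steps, and we relate the weights along the strata to rational curves on $M$.

\subsection{A stratification by torsion pairs}\label{sub:strata}
For $0<e<d$, fix decompositions $V_i=V_i'\oplus V_i''$ with $\dim V_i'=e_i$. Let $\lambda_e$ be the cocharacter of $G$ with weight one on $V'$ and weight zero on $V''$. Let $P_e\subset G$ and $R_e\subset R(d)$ consist of the elements which preserve $V'$. The set $Z_e:=G\cdot R_e$ of representations with a subrepresentation of dimension $e$ is closed and irreducible. Note that $\LL_\eta$ has $\lambda_e$-weight $-\eta(e)$.

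Let $\eta$ be a weight with $\eta(d)=0$. For subrepresentations of $E\in R(d)$, we have
\[
\eta(F_1+F_2)+\eta(F_1\cap F_2)=\eta(F_1)+\eta(F_2).
\]
Hence there is a smallest subrepresentation $E'\subset E$ on which $\eta$ attains its maximum. Set $E'':=E/E'$. The subrepresentation $E'$ is characterized by the following two open conditions:
\begin{equation}\label{torsion}
\begin{gathered}
\eta>0\text{ on all non-zero quotients of }E',\\
\eta\leq 0\text{ on all subrepresentations of }E''.
\end{gathered}
\end{equation}
These define the torsion pair attached to $\eta$ in \cite{BKT}. In particular, $\Hom(E',E'')=0$. We denote by $S_e^\eta\subset R(d)$ the locus where $E'$ has dimension $e$. The $\eta$-unstable locus is the disjoint union of the sets $S_e^\eta$ with $\eta(e)>0$. We call those which are non-empty the \emph{$\eta$-strata}.

\begin{lemma}\label{lem:strata}
The $\eta$-strata can be ordered so that the union of any initial segment is closed. Each $S_e^\eta$ is open in $Z_e$ and is isomorphic to $G\times^{P_e}Y_e$, where $Y_e\subset R_e$ is the preimage of an open subset of the fixed locus $R(d)^{\lambda_e}$. Its normal space at $E$ is the quotient $\Ext^1(E',E'')$ of $R(d)/R_e$.
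\end{lemma}

\begin{proof}
Write $f\succ e$ if $\eta(f)>\eta(e)$, or if $\eta(f)=\eta(e)$ and $f<e$. Extend $\succ$ to a total order. For $E\in Z_e$, we have $\dim E'\succeq e$. Therefore
\[
S_e^\eta=Z_e\setminus\bigcup_{f\succ e}Z_f.
\]
This gives the ordering and the openness.

Let $Y_e\subset R_e$ be defined by \eqref{torsion}. The map $G\times^{P_e}R_e\to R(d)$ is proper. For $E\in S_e^\eta$, the only subrepresentation of dimension $e$ is $E'$. So the preimage of $S_e^\eta$ is $G\times^{P_e}Y_e$, and the map is injective on it. Its differential has kernel $\Hom(E',E'')=0$ and cokernel $\Ext^1(E',E'')$, which proves the remaining claims.
\end{proof}

We denote the codimension of $S_e^\eta$ by $c_e$. The following is Teleman's theorem \cite{Tel} for this stratification. We include the proof because our strata are in general unions of several Kempf--Ness strata.

\begin{prop}\label{prop:quantization}
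Suppose that the $\eta$-semistable locus is $U$. Let $T$ be a representation of $G/\C^*$ whose $\lambda_e$-weights are less than $c_e$ for every $\eta$-stratum $S_e^\eta$. Then
\[
H^0(M,T)=H^0(R(d),T)^G,\qquad H^{>0}(M,T)=0.
\]
\end{prop}

\begin{proof}
Since $R(d)$ is affine, it suffices to show that the local cohomology of $T$ along each stratum has no invariants. We use \eqref{poles}. On $Y_e$, the normal bundle $N$ is a quotient of $(R(d)/R_e)\otimes\OO$, and $R(d)/R_e$ has $\lambda_e$-weight $-1$. Thus $\mathcal{G}:=T\otimes\det N\otimes\Sym^sN$ is generated on $Y_e$ by sections of negative weight.

Cover $Y_e$ by preimages of affine open subsets of $R(d)^{\lambda_e}$. Functions on these preimages have non-positive weights, so all weights of $H^*(Y_e,\mathcal{G})$ are negative. The dual of the nilradical of the Lie algebra of $P_e$ has weight $-1$. The conclusion follows from \eqref{CE}.
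\end{proof}

\subsection{Rational curves from components of the unstable locus}
Let $Z$ be an irreducible component of $R(d)\setminus U$. By Lemma~\ref{lem:strata}, we have $Z=Z_e$ for a unique $\theta$-stratum $S_e^\theta$. We write $e(Z):=e$.

\begin{prop}\label{prop:lines}
Let $E\in S_e^\theta$ be a point which lies on no component of $R(d)\setminus U$ other than $Z$. Let $0\to E'\to E\to E''\to 0$ be its decomposition \eqref{torsion} for $\theta$. Then, for every non-zero $\zeta\in\Ext^1(E',E'')$, the middle term of the extension
\[
0\to E''\to E_\zeta\to E'\to 0
\]
is $\theta$-stable.
\end{prop}

\begin{proof}
Let $F\subset E$ be a subrepresentation with $\theta(F)>0$. Let $R_F\subset R(d)$ be the linear subspace of elements which preserve the underlying subspaces of $F$. It is irreducible, it contains $E$, and all its points are unstable. By the choice of $E$, it is contained in $Z$, and hence in the tangent space of $Z$ at $E$. By Lemma~\ref{lem:strata}, we obtain that
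\begin{equation}\label{tangent}
\text{the natural map }R_F\to\Ext^1(E',E'')\text{ is zero.}
\end{equation}

Suppose that $E_\zeta$ has a subrepresentation $B$ with $\theta(B)>0$. Let $B'':=B\cap E''$, and let $B'\subset E'$ be the image of $B$. By \eqref{torsion}, we have $\theta(B'')\leq 0$ and $\theta(B')\leq\theta(E')$. Let $F_1:=B'\subset E$, and let $F_2\subset E$ be the preimage of $B''$. Then
\[
\theta(F_1)\geq\theta(B)>0,\qquad \theta(F_2)=\theta(E')+\theta(B'')\geq\theta(B)>0.
\]
Choose vector space splittings of $E_\zeta\to E'$ which send $B'$ into $B$. They represent $\zeta$ by a cocycle
\[
z=\big(z_h\colon E'_{s(h)}\to E''_{t(h)}\big)_h\quad\text{with}\quad z(B')\subset B''.
\]
Write $z=z_1+z_2$, where $z_1$ vanishes on $B'$ and $z_2$ has image in $B''$. Using a vector space decomposition $E=E'\oplus E''$, regard $z_1$ and $z_2$ as elements of $R(d)$. Then $z_1\in R_{F_1}$ and $z_2\in R_{F_2}$, so $\zeta=0$ by \eqref{tangent}. Thus $E_\zeta$ is semistable for $\zeta\neq 0$, and it is stable by \eqref{assumption}.
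\end{proof}

Let $\delta$ be the product of the equations of the components of $R(d)\setminus U$ of codimension one. Since $G$ is connected, we have $\delta\in\SI(\omega)$ for a weight $\omega$ with $\omega(d)=0$. The section $\delta$ trivializes $\LL_\omega$ on $M$.

\begin{cor}\label{cor:lines}
Let $Z$ be a component of $R(d)\setminus U$ of codimension $c$, and let $e=e(Z)$.

\emph{(a)} If $c\geq 2$, there is a non-constant map $g\colon\mathbb{P}^1\to M$ such that $\deg g^*\LL_\eta=\eta(e)$ for all weights $\eta$ with $\eta(d)=0$.

\emph{(b)} If $c=1$, then $\omega(e)\geq 1$.
\end{cor}

\begin{proof}
(a) Take a line in $\mathbb{P}\Ext^1(E',E'')=\mathbb{P}^{c-1}$. It carries a universal extension of $E'\otimes\OO$ by $E''\otimes\OO(1)$, whose fibers are stable by Proposition~\ref{prop:lines}. For the resulting map $g$, we have
\[
\deg g^*\LL_\eta=-\eta(d-e)=\eta(e).
\]
This is positive for $\eta=\theta$, so $g$ is not constant.

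(b) Identify the underlying spaces of $E'$ and $E''$ with $V'$ and $V''$. Let $z$ represent a non-zero class $\zeta$, and set $x_t:=(E'\oplus E'')+tz$. For $t\neq 0$, we have $x_t=\lambda_e(t)^{-1}x_1$, and so $\delta(x_t)=t^{\omega(e)}\delta(x_1)$. Now $x_1\in U$ by Proposition~\ref{prop:lines}, while $x_0\in Z$. Hence $\delta(x_1)\neq 0$ and $\delta(x_0)=0$, which forces $\omega(e)\geq 1$.
\end{proof}

\subsection{Weights of positive line bundles}

\begin{prop}\label{prop:lift}
Let $b\geq 1$ be an integer. Let $B$ be a line bundle on $M$ with $B\cdot C\geq b$ for every rational curve $C$. Then there is a weight $\eta$ with $B\cong\LL_\eta$ such that:
\begin{enumerate}
\item the $\eta$-stable and the $\eta$-semistable loci are both equal to $U$;
\item $\eta(e)+c_e\geq b+2$ for every $\eta$-stratum $S_e^\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Take any $\eta$ with $B\cong\LL_\eta$, and add to it a large multiple of $\omega$. By Corollary~\ref{cor:lines}, we then have $\eta(e(Z))\geq b$ for every component $Z$, and $\eta(e(Z))\geq b+1$ if $Z$ is a divisor.

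(1) Set $\eta_t:=(1-t)\theta+t\eta$ for $t\in[0,1]$. A representation outside $U$ has a subrepresentation of dimension $e(Z)$ for some $Z$, so it is $\eta_t$-unstable for all $t$. Suppose that $E\in U$ is not $\eta$-stable, and let $t$ be minimal such that $E$ is not $\eta_t$-stable. Then $E$ is $\eta_t$-semistable, and $\eta_t(F)=0$ for some $0\neq F\subsetneq E$. The representation $F\oplus E/F$ is $\eta_t$-semistable, so it lies in $U$. This is impossible, because $\theta$-stable representations are indecomposable.

(2) Let $E\in S_e^\eta$, and let $Z$ be a component containing $E$. Since $\eta(e)$ is the maximum of $\eta$ on the subrepresentations of $E$, we have $\eta(e)\geq\eta(e(Z))\geq b$. This proves the claim if $c_e\geq 2$. Otherwise $c_e=1$, as $U$ is dense, and we can take for $Z$ the closure of $S_e^\eta$, which is a divisor.
\end{proof}

\section{The Koszul property and syzygies}\label{sec:koszul}
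In this section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:linear}.

\subsection{A vanishing theorem}
For a dimension vector $e$, we set
\[
w(e):=-\chi(e,d),\qquad w'(e):=-\chi(d,d-e).
\]
By \eqref{dimension} and \eqref{canonical}, we have
\begin{equation}\label{sum}
w(e)+w'(e)=n-1-\kappa(e).
\end{equation}

\begin{lemma}\label{lem:weights}
\emph{(a)} The $\lambda_e$-weights of a left bundle are at most $w(e)$, and those of a right bundle are at most $w'(e)$.

\emph{(b)} Suppose that there is an $\eta$-stable representation of dimension $d$. Then $w(e)\geq 0$ and $w'(e)\geq 0$ for every $\eta$-stratum $S_e^\eta$.
\end{lemma}

\begin{proof}
(a) Apart from $\det D_0\otimes(\det D_1)^{-1}$, the representation $\mathcal{P}_j$ has total degree $n-1$ in $D_0$ and $D_1$. For $\lambda_e$ in the first factor of $G\times G$, the determinant has weight $-\chi(e,d)$, and $D_0,D_1$ have weights in $\{-1,0\}$. For $\lambda_e$ in the second factor, the determinant has weight $\chi(d,e)$, and $D_0,D_1$ have weights in $\{0,1\}$. It remains to note that $\chi(d,e)+n-1=w'(e)$.

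(b) Let $F$ be $\eta$-stable of dimension $d$, and let $E\in S_e^\eta$. The image of a non-zero map $E'\to F$ would have $\eta>0$ by \eqref{torsion}, which contradicts the semistability of $F$. The image of a non-zero map $F\to E''$ would be a proper quotient of $F$, since $e\neq 0$. It would thus have $\eta>0$, which contradicts \eqref{torsion}. Hence $\Hom(E',F)=\Hom(F,E'')=0$, and so $\chi(e,d)\leq 0$ and $\chi(d,d-e)\leq 0$.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $s\geq 0$. Let $T$ be a tensor product of at most $s$ left bundles and at most $s$ right bundles. Let $A$ be a line bundle such that
\[
(A+sK_M)\cdot C\geq b:=\max\{1,\ s(n-1)-1\}
\]
for every rational curve $C\subset M$. Then $H^{>0}(M,A\otimes T)=0$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:lift} to $B=A+sK_M$, and let $\eta$ be the resulting weight. Then $A\cong\LL_{\eta-s\kappa}$. Let $S_e^\eta$ be an $\eta$-stratum. By Lemma~\ref{lem:weights} and \eqref{sum}, the $\lambda_e$-weights of $\LL_{\eta-s\kappa}\otimes T$ are at most
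\begin{align*}
-\eta(e)+s\kappa(e)+s\big(w(e)+w'(e)\big)&=s(n-1)-\eta(e)\\
&\leq b+1-\eta(e)<c_e.
\end{align*}
We conclude by Proposition~\ref{prop:quantization}.
\end{proof}

For $s=0$, the proposition says that ample line bundles on $M$ have no higher cohomology.

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $S=\bigoplus_r S_r$ be the section ring of $A$. We need to show that $\Tor_i^S(\C,\C)_r=0$ for $i<r$. Fix $r\geq 2$, and let $\Delta_t\subset M^r$ be the locus where the $t$-th and $(t+1)$-th coordinates agree. Consider the complex
\[
\mathcal{B}:=A^{\boxtimes r}\otimes\bigotimes_{t=1}^{r-1}\big[\OO_{M^r}\to\OO_{\Delta_t}\big],
\]
where each factor lies in degrees $0$ and $1$. Its terms have no higher cohomology, by the K\"unneth formula and the case $s=0$ of Proposition~\ref{prop:vanishing}. Its global sections in degree $l$ are
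\[
\bigoplus S_{r_1}\otimes\cdots\otimes S_{r_{r-l}},
\]
where the sum is over the compositions of $r$ into $r-l$ positive parts. They form the degree $r$ part of the normalized bar complex of $S$. Therefore
\[
\Tor_{r-l}^S(\C,\C)_r\cong\mathbb{H}^l(M^r,\mathcal{B}).
\]

The subvarieties $\Delta_t$ meet transversally, so $\mathcal{B}$ is quasi-isomorphic to the derived tensor product of $A^{\boxtimes r}$ and the ideals $I_{\Delta_t}$. Resolve each ideal by Lemma~\ref{lem:diagonal}. We obtain a bounded complex in non-positive degrees whose terms are direct sums of bundles
\[
(A\otimes T_1)\boxtimes\cdots\boxtimes(A\otimes T_r).
\]
Each coordinate is the first member of at most one of the pairs $(t,t+1)$, and the second member of at most one. So each $T_t$ is a tensor product of at most one left bundle and at most one right bundle. By Proposition~\ref{prop:vanishing} for $s=1$, the terms have no higher cohomology. Hence $\mathbb{H}^l(M^r,\mathcal{B})=0$ for $l>0$, and $S$ is Koszul. In particular, $S$ is generated in degree one with quadratic relations. As $A$ is ample, it is very ample.

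(b) Let $1\leq s\leq p+1$ and $l\geq 1$. We have
\[
lA+sK_M=\frac{s}{p+1}\big(A+(p+1)K_M\big)+\Big(l-\frac{s}{p+1}\Big)A,
\]
and thus
\begin{equation}\label{Np}
(lA+sK_M)\cdot C\geq s(n-1)
\end{equation}
for every rational curve $C$. The case $s=l=1$ shows that part (a) applies, so $A$ is very ample. Let $\mathcal{M}_A$ be the kernel of $H^0(M,A)\otimes\OO_M\to A$. By \cite[Section 1]{EL}, property $N_p$ holds if
\[
H^1(M,\wedge^s\mathcal{M}_A\otimes A^{\otimes l})=0\quad\text{for }1\leq s\leq p+1,\ l\geq 1.
\]

Since $A$ is globally generated and has no higher cohomology, we have $\mathcal{M}_A=R\mathrm{pr}_{1*}(I_\Delta\otimes\mathrm{pr}_2^*A)$. For a right bundle $T'$, Proposition~\ref{prop:vanishing} gives $H^{>0}(M,A\otimes T')=0$. Hence Lemma~\ref{lem:diagonal} yields a finite left resolution of $\mathcal{M}_A$ by direct sums of left bundles. It follows that $\mathcal{M}_A^{\otimes s}$ has a finite left resolution by direct sums of tensor products of $s$ left bundles. By \eqref{Np} and Proposition~\ref{prop:vanishing}, the bundle $\mathcal{M}_A^{\otimes s}\otimes A^{\otimes l}$ has no higher cohomology. The same then holds for its direct summand $\wedge^s\mathcal{M}_A\otimes A^{\otimes l}$.
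\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
By Mori's cone theorem, $K_M+(n+1)L$ is nef, see \cite[Section 1.5]{Laz}. So all the line bundles in the statement are ample. In each of the cases (1), (2), (3), the line bundle $A$ in question is such that $A+K_M-(n-2)L$ is nef, and Theorem~\ref{thm:main}(a) applies. For $k\geq 2n(p+1)$, the class
\[
kL+(p+1)K_M-(p+1)(n-1)L
\]
is nef, and Theorem~\ref{thm:main}(b) applies.
\end{proof}

\section{Multiplication of semi-invariants}
In this section, we prove Theorem~\ref{thm:semi} and Corollary~\ref{cor:kronecker}. The quiver $Q$ may have oriented cycles, and we do not assume \eqref{assumption}.

\subsection{A criterion for surjectivity}
For $0\leq f\leq d$, we set
\[
\rho(f):=\sum_i f_i(d_i-f_i).
\]
Theorem~\ref{thm:semi} follows from the next result. Its proof uses the space of all homomorphisms between two representations as a partial compactification of the space of isomorphisms. This construction is used for Grassmann flops in \cite{BCF}.

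\begin{thm}\label{thm:mult}
Let $\alpha,\beta$ be weights with $\alpha(d)=\beta(d)=0$. Suppose that, for every $0<f<d$, we have
\begin{equation}\label{hyp}
\alpha(f)\geq\rho(f)\quad\text{or}\quad\beta(f)\leq-\rho(f).
\end{equation}
Then the multiplication map $\SI(\alpha)\otimes\SI(\beta)\to\SI(\alpha+\beta)$ is surjective.
\end{thm}

Let $\Gamma:=G\times G$. The formula \eqref{Phi} defines a section of $D_1$ on $R(d)\times R(d)\times D_0$. Twist its Koszul complex by $\LL_\alpha\boxtimes\LL_\beta$ and push it forward to $D_0$. We obtain a bounded complex $\mathcal{K}$ of $\Gamma$-equivariant free sheaves on $D_0$, with
\[
\mathcal{K}^{-j}=\wedge^jD_1^\vee\otimes\C[R(d)\times R(d)]\otimes(\LL_\alpha\boxtimes\LL_\beta)\otimes\OO_{D_0}.
\]
The orbits of $\Gamma$ on $D_0$ are the sets $O_f$ of maps whose kernel has dimension vector $f$, for $0\leq f\leq d$. The orbit $O_0$ is open.

\begin{step}
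It suffices to show that $\mathbb{H}^1_{O_f}(D_0,\mathcal{K})^\Gamma=0$ for all $f\neq 0$.
\end{step}

\begin{proof}
The scalars in the first factor of $\Gamma$ act with weight one on $D_0^\vee$ and $D_1^\vee$, and trivially on $R(d)$ and $\LL_\alpha$. Therefore
\[
R\Gamma(D_0,\mathcal{K})^\Gamma=\SI(\alpha)\otimes\SI(\beta).
\]
Over $O_0\cong\Gamma/G$, the Koszul complex resolves the structure sheaf of the locus $y=\phi x\phi^{-1}$. Therefore
\[
R\Gamma(O_0,\mathcal{K})^\Gamma=\SI(\alpha+\beta),
\]
and the restriction map is the multiplication map. Its cokernel embeds in $\mathbb{H}^1_{D_0\setminus O_0}(D_0,\mathcal{K})^\Gamma$. The claim follows by filtering $D_0\setminus O_0$ by closed unions of orbits.
\end{proof}

Fix $f\neq 0$ and $\phi\in O_f$. Let $K$, $J$, and $C$ be the kernel, image, and cokernel of $\phi$, and choose splittings $V=K\oplus J$ and $W=J\oplus C$. Both $K$ and $C$ have dimension vector $f$. We set
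\begin{align*}
N&:=\bigoplus_i\Hom(K_i,C_i), & B&:=\bigoplus_h\Hom(K_{s(h)},C_{t(h)}),\\
\mathfrak{u}_1&:=\bigoplus_i\Hom(J_i,K_i), & \mathfrak{u}_2&:=\bigoplus_i\Hom(C_i,J_i),
\end{align*}
and $c:=\dim N$. Let $Y\subset R(d)\times R(d)$ be the linear subspace of pairs $(x,y)$ with $\Phi_{x,y}(\phi)=0$.

\begin{step}
Suppose that $\mathbb{H}^l_{O_f}(D_0,\mathcal{K})^\Gamma\neq 0$. Then there are $s,j,u_1,u_2\geq 0$ with
\begin{equation}\label{degree}
l=c+u_1+u_2-j
\end{equation}
such that the group $P_0:=GL(K)\times GL(J)\times GL(C)$ has a non-zero invariant in
\begin{equation}\label{term}
\det N\otimes\Sym^sN\otimes\wedge^{u_1}\mathfrak{u}_1^\vee\otimes\wedge^{u_2}\mathfrak{u}_2^\vee\otimes\wedge^jB^\vee\otimes\C[Y]\otimes(\LL_\alpha\boxtimes\LL_\beta).
\end{equation}
\end{step}

\begin{proof}
The normal space of $O_f$ at $\phi$ is $N$. The stabilizer of $\phi$ has Levi subgroup $P_0$, and its unipotent radical has Lie algebra $\mathfrak{u}_1\oplus\mathfrak{u}_2$. The fiber $\mathcal{K}|_\phi$ is the twisted Koszul complex of the linear map
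\[
R(d)\oplus R(d)\to D_1,\qquad (x,y)\mapsto\Phi_{x,y}(\phi).
\]
This map has kernel $Y$. Its image is spanned by the maps with values in $J$ and the maps vanishing on $K$, so its cokernel is $B$. Hence
\[
H^{-j}(\mathcal{K}|_\phi)=\wedge^jB^\vee\otimes\C[Y]\otimes(\LL_\alpha\boxtimes\LL_\beta).
\]
The claim follows from \eqref{poles}, the hypercohomology spectral sequence for the stabilizer, and \eqref{CE}.
\end{proof}

\begin{step}
In the situation of Step 2, we have $l\leq 0$.
\end{step}

\begin{proof}
For $(x,y)\in Y$, the representation $x$ preserves $K$ and the representation $y$ preserves $J$. So the scalars in $GL(K)$ and in $GL(C)$ act with the following weights:
\[
\begin{array}{c|cccccc}
 & N & \mathfrak{u}_1^\vee & \mathfrak{u}_2^\vee & B^\vee & \C[Y] & \LL_\alpha\boxtimes\LL_\beta\\ \hline
GL(K) & -1 & -1 & 0 & 1 & \leq 0 & -\alpha(f)\\
GL(C) & 1 & 0 & 1 & -1 & \geq 0 & -\beta(f)
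\end{array}
\]
An invariant in \eqref{term} has weight zero for both. The two rows give
\[
j\geq c+u_1+\alpha(f),\qquad j\geq c+u_2-\beta(f).
\]
Both $\mathfrak{u}_1$ and $\mathfrak{u}_2$ have dimension $\rho(f)$. Substituting in \eqref{degree}, we obtain
\[
l\leq u_2-\alpha(f)\leq\rho(f)-\alpha(f),\qquad l\leq u_1+\beta(f)\leq\rho(f)+\beta(f).
\]
For $f<d$, we conclude by \eqref{hyp}. For $f=d$, we have $\rho(d)=\alpha(d)=0$. This finishes the proof of Theorem~\ref{thm:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
For $0<f<d$, we have $|\theta(f)|\geq 1$ and $\rho(f)\leq N(d)$. So \eqref{hyp} holds for $\alpha=k\theta$ and $\beta=l\theta$ when $k,l\geq N(d)$. Every integer which is at least $2N(d)$ is a sum of two such integers, which gives the second claim.
\end{proof}

\begin{remark}
Vertices with $d_i=1$ do not contribute to $N(d)$. For example, consider the ring of invariants of any number of weighted points in $\mathbb{P}^{r-1}$, for $r\geq 2$. If the weights satisfy the coprimality condition, it is generated in degrees less than $r^2/2$.
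\end{remark}

\subsection{Kronecker moduli spaces}

\begin{proof}[Proof of Corollary~\ref{cor:kronecker}]
Duality and reflection functors identify the moduli spaces for $(a,b)$, $(b,a)$, and $(a,ma-b)$, see \cite{Dre}. Taking $a+b$ minimal, we may assume that $M$ is a point or that $1\leq a\leq b\leq ma/2$. If $a=1$, then $M$ is a Grassmannian. The line bundles \eqref{adjoint} are ample by Mori's theorem, and every ample line bundle on a Grassmannian is normally generated. So we assume that $a\geq 2$.

Let $\theta(e_1,e_2):=be_1-ae_2$, where the first vertex is the source. The vector $d=(a,b)$ is $\theta$-coprime, and every weight vanishing on $d$ is a multiple of $\theta$. Thus $L$ is a positive power of $\LL_\theta$. By \eqref{dimension} and \eqref{canonical}, we have
\[
n=mab-a^2-b^2+1,\qquad \kappa=-m\theta.
\]
Hence $K_M+kL=\LL_{l\theta}$ for an integer
\[
l\geq n+2-m=m(ab-1)-a^2-b^2+3.
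\]
By Proposition~\ref{prop:quantization}, we have $H^0(M,\LL_{r\theta})=\SI(r\theta)$ for $r\geq 0$. By Theorem~\ref{thm:semi}, it is enough to show that $l\geq(a^2+b^2)/4$. This follows from the inequality
\begin{equation}\label{kron}
m(ab-1)+3\geq\tfrac54(a^2+b^2).
\end{equation}

To prove \eqref{kron}, let $t:=b/a\geq 1$. If $t\leq 3/2$, we use $m\geq 3$. The left hand side is then at least $3ta^2$, and $3t\geq\frac54(1+t^2)$ for $1\leq t\leq 3/2$. If $t\geq 3/2$, we use $m\geq 2t$ and $a\geq 2$. The difference of the two sides is then at least
\[
\tfrac14a^2(3t^2-5)-2t+3\geq 3t^2-2t-2>0.
\]
Thus the ample line bundle $K_M+kL$ is normally generated, and hence very ample.
\end{proof}

\end{document}
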